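# Wang's conjecture on convex domains: failure for all exponents, failure for all λ, and the sharp constant 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Sun disproved Wang's uniqueness conjecture for Euclidean domains when $(q,\lambda)$ lies in an unspecified neighbourhood of the critical pair. We show that it fails for every exponent $q>\frac89\cdot\frac n{n-2}$, and hence for every exponent when $n\ge18$. In an explicit range of exponents it fails for every $\lambda>0$. For $q\le\frac{n-1}{n-2}$ we prove uniqueness when $\lambda(q-1)\le\frac12$, and show that $\frac12$ is the best dimension-free constant. We also prove that the sharp trace inequality which Wang derived from his conjecture holds on all Euclidean domains in question.

## 1. Introduction

Let $n\ge3$, $q_*=\frac n{n-2}$, $1<q\le q_*$ and $\lambda>0$. Let $\mathcal K_n$ be the class of smooth bounded convex domains in $\mathbb R^n$ whose principal curvatures are at least $1$. We study positive solutions $u\in C^\infty(\overline\Omega)$ of
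$$\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u+\lambda u=u^q\ \text{ on }\partial\Omega. \tag{P}$$
Wang [W] considered (P) on compact manifolds with $\mathrm{Ric}\ge0$ and principal curvatures at least $1$. He conjectured that $u$ is constant whenever $\lambda(q-1)\le1$, except on the unit ball with $(q,\lambda)=(q_*,\frac{n-2}2)$.

### Previous results

The following uniqueness results are known.

* Gu and Li [GL] proved the conjecture on the ball.
* Guo, Hang and Wang [GHW] proved it under nonnegative sectional curvature for $n\le8$ and $q\le\frac{4n}{5n-9}$.
* Cai [C] proved uniqueness under $\mathrm{Ric}\ge0$ for $n\le9$, in restricted ranges of $(q,\lambda)$ with $\lambda(q-1)\le\frac12$. He reports that Shouman independently obtained almost the same result.

In the other direction, Jiang and Sun [JS] observed that the non-flat counterexamples to Escobar's Steklov conjecture [SWW, GH] also disprove Wang's conjecture. This mechanism is unavailable in $\mathcal K_n$, where the first Steklov eigenvalue $\sigma_1$ is at least the smallest principal curvature (Xia and Xiong [XX]).

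The main theorem of [JS] is, to my knowledge, the best previous negative result for Euclidean domains. It gives non-explicit $\varepsilon>0$ and $\delta\in(0,1)$ such that counterexamples exist for $q_*-\varepsilon<q\le q_*$ and $\delta<\lambda(q-1)\le1$.

### New results

Call $(q,\lambda)$ **bad** if (P) has a nonconstant positive solution on some bounded convex domain in $\mathbb R^n$ with real-analytic boundary and all principal curvatures greater than $1$. Such a domain has $\sigma_1>1$ by [XX], so this is exactly the conclusion of [JS].

**Theorem 1.** Let $n\ge3$ and $1<q\le q_*$.

**(a)** If $q>\frac89q_*$, there is $\delta=\delta(n,q)<1$ such that $(q,\lambda)$ is bad whenever $\lambda(q-1)>\delta$. In particular, for $n\ge18$ the conjecture fails on Euclidean domains for **every** $q\in(1,q_*]$.

**(b)** Suppose that $n\ge5$ and $q>\frac{n-2}{n-3}$, or that $n\in\{3,4\}$ and $q\ge q_*-\frac1{10}$. Then $(q,\lambda)$ is bad for **every** $\lambda>0$.

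**(c)** For each $\delta>\frac12$ there is $n_0(\delta)$ such that, for $n\ge n_0(\delta)$, every pair with $1<q\le q_*$ and $\lambda(q-1)>\delta$ is bad.

Part (b) is the theorem of [JS] with $\delta=0$ and an explicit $\varepsilon$. The next theorem shows that (c) is sharp, and that $\frac{n-2}{n-3}$ in (b) cannot be replaced by anything smaller than $\frac{n-1}{n-2}$.

**Theorem 2.** Let $\Omega\in\mathcal K_n$, $1<q\le\frac{n-1}{n-2}$ and $\lambda(q-1)\le\frac12$. Then every positive solution of (P) is constant.

Let $\mu_n(q)$ be the infimum of $\lambda(q-1)$ over all nonconstant positive solutions on all $\Omega\in\mathcal K_n$. The conjecture predicted $\mu_n(q)\ge1$. For $n\ge5$, Theorems 1 and 2 give instead
$$\mu_n(q)=0\quad\text{for }1+\tfrac1{n-3}<q\le q_*,\qquad\quad \lim_{n\to\infty}\ \sup_{1<q\le1+\frac1{n-2}}\Big|\mu_n(q)-\tfrac12\Big|=0 .$$
The omitted exponents form a fraction $\frac1{2(n-3)}$ of $(1,q_*]$.

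Wang derived from his conjecture a trace inequality that extends Beckner's sharp inequality on the ball [B]. This inequality survives the counterexamples.

**Theorem 3.** For $\Omega\in\mathcal K_n$, $1<q\le q_*$ and $u\in H^1(\Omega)$,
$$|\partial\Omega|^{\frac{q-1}{q+1}}\Big(\int_{\partial\Omega}|u|^{q+1}\Big)^{\frac2{q+1}}\le(q-1)\int_\Omega|\nabla u|^2+\int_{\partial\Omega}u^2 .$$

For $n\le17$, I do not decide the conjecture in $\mathcal K_n$ for the exponents $q\le\frac89q_*$ not covered by [GHW]. Remark 5 shows that $\frac89$ is optimal for the construction used here.

### Method and notation

The counterexamples are domains that collapse at three different scales, on which (P) reduces to a weighted ODE. We prescribe the solution of the ODE and solve for the weight. Dimension reduction on thin domains is a classical idea [HR]. The log-sum-exp smoothing is adapted from [JS], and the substitution $v=u^{1-q}$ is as in [GHW]. Theorems 2 and 3 use the localization lemma of Lovász and Simonovits [LS].

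Throughout,
$$k=n-2,\qquad\gamma=\frac1{q-1},\qquad g=\gamma+1=\frac q{q-1},\qquad N(u)=\lambda(u-u^q).$$
After dividing $u$ by $\lambda^\gamma$, we write the boundary condition as $\partial_\nu u+N(u)=0$.

## 2. From one-dimensional profiles to convex domains

A **profile** for $(q,\lambda)$ is a triple $r,w,u\in C^\infty([-1,1])$ such that $r(\pm1)=0$ and, on $[-1,1]$,
$$r''<0,\qquad w>0,\qquad (w^{1/k})''<0,\qquad u>0,\qquad u'<0,\qquad (rwu')'=wN(u).$$

**Proposition 4.** If there is a profile for $(q,\lambda)$ with $r=\frac12(1-x^2)$, then $(q,\lambda')$ is bad for every $\lambda'>\lambda$.

*Proof.* It suffices to find nonconstant solutions with parameter $\lambda$ on analytic domains whose principal curvatures exceed any given $\kappa'<1$. Indeed, dilation by $\lambda/\lambda'$ changes the parameter to $\lambda'$ and multiplies the curvatures by $\lambda'/\lambda$.

**Step 1: making the profile nondegenerate.** Call a profile nondegenerate if
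$$(rw\xi')'=wN'(u)\xi \tag{1}$$
has no nonzero Lipschitz solution on $(-1,1)$. Two Lipschitz solutions on an interval $(-1,a)$ are proportional, since $rw(\xi_1'\xi_2-\xi_1\xi_2')$ is constant and vanishes at $-1$. By the equation for $u$, (1) is equivalent to
$$\xi''-\frac{u''}{u'}\xi'+\frac1rJ\xi=0,\qquad J\xi:=\frac{N(u)}{u'}\xi'-N'(u)\xi .\tag{2}$$

Suppose that $\xi\ne0$ is a Lipschitz solution. If $J\xi\equiv0$, then (2) gives $\xi=au+b$ and $aN(u)=N'(u)(au+b)$. Differentiating gives $N''(u)\xi=0$, which is impossible. Since the zeros of $\xi$ are isolated, there is $h\in C_c^\infty(-1,1)$ with $\int h\,rw\,\xi J\xi\ne0$. Define
$$\frac1{r_t}=\frac1r+th,\qquad r_tw_t=rw\exp\Big(t\int_{-1}^x\frac{hN(u)}{u'}\Big).$$
For small $t$, the triple $(r_t,w_t,u)$ is a profile, and it tends smoothly to $(r,w,u)$ as $t\to0$.

Suppose that these profiles are degenerate along a sequence $0\ne t\to0$. Normalize the corresponding solutions $\xi_t$ to equal $\xi$ near $-1$. Then $\xi_t\to\xi$ in $C^1_{\rm loc}$, and by (2),
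$$(rw\xi_t')'-wN'(u)\xi_t=-t\,h\,rw\,J\xi_t .$$
Multiplying by $\xi$ and integrating gives $\int h\,rw\,\xi J\xi_t=0$. Letting $t\to0$ contradicts the choice of $h$.

We may therefore assume that $(r,w,u)$ is nondegenerate and that $r''\le-\kappa$ for some $\kappa\in(\kappa',1]$.

**Step 2: the domains.** Write $X=(x,y,z)\in\mathbb R\times\mathbb R^k\times\mathbb R$ and $\phi=w^{1/k}$. Put
$$D=\{|x|<1,\ |y|<\phi(x),\ |z|<r(x)\},\qquad A=\operatorname{diag}(\varepsilon^2,\varepsilon^3I_k,\varepsilon^4).$$
Let $\mathcal I$ be the compact set of pairs $(p,e)$ of the two kinds
$$p=(a,0,\pm r(a)),\ \ e=(-r'(a),0,\pm1);\qquad p=(a,\phi(a)\theta,0),\ \ e=(-\phi'(a),\theta,0),$$
where $|a|\le1$ and $\theta\in S^{k-1}$. Fix a probability measure $\iota$ on $\mathcal I$ that has full support and is invariant under $z\mapsto-z$. Define
$$f_{p,e}(X)=e\cdot(X-p)+\frac\kappa2|A^{-1}e|\,|A(X-p)|^2,\qquad G_\varepsilon=\varepsilon\log\int_{\mathcal I}\exp(f_{p,e}/\varepsilon)\,d\iota,$$
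and set $D_\varepsilon=\{G_\varepsilon<0\}$ and $\Omega_\varepsilon=AD_\varepsilon$. The function $G_\varepsilon$ is convex, real-analytic and even in $z$.

As $\varepsilon\to0$, the functions $f_{p,e}$ of the two kinds converge, locally uniformly in $X$ and uniformly on $\mathcal I$, to
$$\pm z-r(a)-r'(a)(x-a)+\tfrac\kappa2(x-a)^2,\qquad \theta\cdot y-\phi(a)-\phi'(a)(x-a).$$
Hence $G_\varepsilon$ converges locally uniformly to the maximum $G_0$ of these limits. For $|x|\le1$, the bounds $r''\le-\kappa$ and $\phi''<0$ give $G_0=\max\{|z|-r(x),|y|-\phi(x)\}$. For $|x|\ge1$, the choices $a=\pm1$ give $G_0\ge0$. Thus $\{G_0<0\}=D$, and convexity yields
$$(1-o(1))D\subset D_\varepsilon\subset(1+o(1))D. \tag{3}$$

Now differentiate in the variable $Y=AX$. With $m=\kappa|A^{-1}e|\ge\kappa\varepsilon^{-3}$, we have
$$D^2f_{p,e}=mI,\qquad|\nabla f_{p,e}|^2=m^2\kappa^{-2}+2mf_{p,e}\le m^2(\kappa^{-2}+C\varepsilon^3)\quad\text{on }\partial\Omega_\varepsilon .$$
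Let $\langle\cdot\rangle$ denote the average with weight $\exp(f_{p,e}/\varepsilon)\,d\iota$. Then $\nabla G_\varepsilon=\langle\nabla f_{p,e}\rangle$ and $D^2G_\varepsilon\ge\langle m\rangle I$. Also $\nabla G_\varepsilon\neq0$ on the zero set, because $G_\varepsilon$ is convex and $G_\varepsilon(0)<0$. So $\partial\Omega_\varepsilon$ is analytic, and its principal curvatures are at least $(\kappa^{-2}+C\varepsilon^3)^{-1/2}$. This exceeds $\kappa'$ for small $\varepsilon$.

**Step 3: the rescaled problem.** Pull back the Dirichlet form and the boundary measure of $\Omega_\varepsilon$ to $D_\varepsilon$, and divide both by $\varepsilon^{-4}\det A$. They become
$$a_\varepsilon(\varphi,\psi)=\int_{D_\varepsilon}\big(\varphi_x\psi_x+\varepsilon^{-2}\nabla_y\varphi\cdot\nabla_y\psi+\varepsilon^{-4}\varphi_z\psi_z\big),\qquad d\sigma_\varepsilon=\big(\varepsilon^4\nu_x^2+\varepsilon^2|\nu_y|^2+\nu_z^2\big)^{1/2}dS .$$
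We have $|\nu_z|\,dS\le d\sigma_\varepsilon\le(|\nu_z|+\varepsilon)\,dS$. On each of the two graphs bounding $D_\varepsilon$, the measure $|\nu_z|\,dS$ is $dx\,dy$. By (3), $\sigma_\varepsilon$ therefore converges weakly to $\sigma_0=|\nu_z|\,dS$ on $\partial D$. For functions $F(x)$, with $c=2|B^k|$,
$$\int_DF=c\int_{-1}^1rwF,\qquad\int F\,d\sigma_0=c\int_{-1}^1wF .$$

The sets $D_\varepsilon$ are convex and lie between two fixed balls, so they are uniformly bi-Lipschitz to a ball. The extension and Poincaré inequalities, and the trace embeddings $W^{1,1}\to L^1(dS)$ and $H^1\to L^{q+1}(dS)$, thus hold with uniform constants. Put $\|\varphi\|_\varepsilon^2=a_\varepsilon(\varphi,\varphi)+\lambda\int\varphi^2d\sigma_\varepsilon$. Since $\sigma_\varepsilon\le dS$ and the mass of $\sigma_\varepsilon$ is bounded below,
$$\|\varphi\|_{H^1(D_\varepsilon)}+\|\varphi\|_{L^{q+1}(\sigma_\varepsilon)}\le C\|\varphi\|_\varepsilon. \tag{4}$$

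*Claim.* Let $\varepsilon\to0$ and $\|\varphi_\varepsilon\|_\varepsilon\le1$. Along a subsequence there is $\varphi(x)$ with $\int_{-1}^1(r\varphi'^2+\varphi^2)<\infty$ such that, for all smooth $\psi(x)$ and $j=1,2$,
$$a_\varepsilon(\varphi_\varepsilon,\psi)\to c\int rw\varphi'\psi',\qquad\int\varphi_\varepsilon^j\psi\,d\sigma_\varepsilon\to c\int w\varphi^j\psi. \tag{5}$$

To see this, extend the $\varphi_\varepsilon$ to a bounded sequence in $H^1(\mathbb R^n)$ supported in a fixed ball. A subsequence converges to some $\varphi$, weakly in $H^1$ and strongly in $L^2$. The $y$- and $z$-derivatives of $\varphi$ vanish in $D$, so there $\varphi$ depends only on $x$. The first limit follows from (3).

The $W^{1,1}$ trace inequality gives
$$\int|\varphi_\varepsilon-\varphi|^2d\sigma_\varepsilon\le C\|\varphi_\varepsilon-\varphi\|_{L^2}\|\varphi_\varepsilon-\varphi\|_{H^1}\to0.$$
By density, it also gives $\int F\,d\sigma_\varepsilon\to\int F\,d\sigma_0$ for each fixed $F\in W^{1,1}(\mathbb R^n)$. Taking $F=\varphi^j\psi$ proves the claim.

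**Step 4: the solution.** Extend $u$ to a smooth positive function of $x\in\mathbb R$. On $(H^1(D_\varepsilon),\|\cdot\|_\varepsilon)$ consider the $C^2$ functional
$$I_\varepsilon(\varphi)=\tfrac12\|\varphi\|_\varepsilon^2-\tfrac\lambda{q+1}\int\varphi_+^{q+1}d\sigma_\varepsilon .$$

*(i) $\|I_\varepsilon'(u)\|\to0$.* If $\|\varphi_\varepsilon\|_\varepsilon\le1$, then by (5), along a subsequence,
$$I_\varepsilon'(u)\varphi_\varepsilon\to c\int\big(rwu'\varphi'+wN(u)\varphi\big)=0.$$
The integration by parts produces no boundary terms: since $\varphi\in L^2$, we have $r\varphi\to0$ along sequences tending to $\pm1$.

*(ii) $I_\varepsilon''(u)$ has a uniformly bounded inverse for small $\varepsilon$.* This operator is self-adjoint. So if the assertion fails, there are $\varphi_\varepsilon$ with $\|\varphi_\varepsilon\|_\varepsilon=1$ and $\|I_\varepsilon''(u)\varphi_\varepsilon\|\to0$. By (5), the limit satisfies $\int(rw\varphi'\psi'+wN'(u)\varphi\psi)=0$ for all smooth $\psi$. Hence
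$$(rw\varphi')(x)=\int_{-1}^xwN'(u)\varphi=-\int_x^1wN'(u)\varphi .$$
This gives $|\varphi'|\le C(1-|x|)^{-1/2}$, so $\varphi$ is bounded. The same formula then shows that $\varphi'$ is bounded. Nondegeneracy forces $\varphi=0$. But then
$$I''_\varepsilon(u)(\varphi_\varepsilon,\varphi_\varepsilon)=1-\lambda q\int u^{q-1}\varphi_\varepsilon^2\,d\sigma_\varepsilon\to1,$$
a contradiction.

*(iii) $I''_\varepsilon$ is continuous at $u$, uniformly in $\varepsilon$.* For every $\eta>0$ we have $|(u+h)_+^{q-1}-u^{q-1}|\le\eta+C_\eta|h|^{q-1}$. Hölder's inequality and (4) give
$$\|I_\varepsilon''(u+h)-I_\varepsilon''(u)\|\le C\big(\eta+C_\eta\|h\|_\varepsilon^{q-1}\big).$$

By (i)–(iii), for small $\varepsilon$ the map $h\mapsto h-I_\varepsilon''(u)^{-1}I_\varepsilon'(u+h)$ is a contraction of a ball of small fixed radius. Its fixed point satisfies $\|h_\varepsilon\|_\varepsilon\to0$. The critical point $u+h_\varepsilon$ is nonconstant, because $a_\varepsilon(u,u)\to c\int rwu'^2>0$. Testing with its negative part shows that it is nonnegative.

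We obtain a nonconstant nonnegative weak solution on $\Omega_\varepsilon$. Weak $H^1$ solutions of this Neumann problem with $q\le q_*$ are $C^1$ up to the boundary [Ch]. The maximum principle and Hopf's lemma give positivity on $\overline{\Omega_\varepsilon}$, and Schauder theory gives smoothness. ∎

## 3. Proof of Theorem 1

From now on $r=\frac12(1-x^2)$. Let $u\in C^\infty([-1,1])$ satisfy $u>0$, $u'<0$ and the endpoint conditions
$$N(u)=r'u'\quad\text{at }x=\pm1. \tag{6}$$
Then
$$\omega:=-\frac{u''}{u'}+\frac{N(u)-r'u'}{ru'} \tag{7}$$
is smooth, and $w=\exp\int\omega$ satisfies $(rwu')'=wN(u)$. So $(r,w,u)$ is a profile exactly when
$$\omega'+\omega^2/k<0\quad\text{on }[-1,1]. \tag{8}$$
We will use that division by $r$ is continuous in $C^\infty$ on functions vanishing at the zeros of $r$.

Put $u=v^{-\gamma}$ and $\mu=\lambda(q-1)$. The requirements on $v$ are $v>0$, $v'>0$, and $xv'=\mu(v-1)$ at $x=\pm1$. Formula (7) becomes
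$$\omega=g\frac{v'}v-\frac{v''+\zeta}{v'},\qquad\zeta=\frac{\mu(v-1)-xv'}r. \tag{9}$$

### 3.1. Part (a)

First let $\mu=1$. For small $a>0$ take
$$v=1+ax+\tfrac12\theta a^2(1+x^2),\qquad\theta=\frac{g(6-n)}{4n}.$$
The endpoint conditions hold, and $v''=\zeta=\theta a^2$. Thus $\omega=gv'/v-2\theta a^2/v'$. As $a\to0$, uniformly on $[-1,1]$,
$$\frac{\omega'+\omega^2/k}{a^2}\ \longrightarrow\ g\theta-g+2\theta^2+\frac{(g-2\theta)^2}{n-2}=g^2\Big(\frac1q-\frac{9(n-2)}{8n}\Big).$$
The limit is negative precisely when $q>\frac89q_*$. Fix $a$ so that (8) holds.

For $\mu<1$, the polynomial
$$v_\mu=1+a\Big(x-\frac{1-\mu}{3-\mu}x^3\Big)+\frac12\theta a^2\Big(x^2+\frac2\mu-1\Big)$$
satisfies the endpoint conditions with parameter $\mu$, and $v_\mu\to v$ as $\mu\to1$. Hence (8) holds for some $\mu=\delta<1$, and Proposition 4 applies. ∎

**Remark 5.** If $q\le\frac89q_*$, there is no profile with $r=\frac12(1-x^2)$ and $\mu\le1$. Put $T=gv'^2/v$, $S=\omega v'$ and $\varrho=wv^{-3g/2}$. The relations $v''+\zeta=T-S$ and $(r\zeta)'=(\mu-1)v'+r'v''$ give
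$$\big(r^2\varrho v'(v''-\zeta)\big)'=r^2\varrho\Big[\frac{(v''-\zeta)^2}2+\frac{T^2}q-\frac32TS+\frac{q_*}2S^2-v'^2\Big(\omega'+\frac{\omega^2}k\Big)\Big]+2(1-\mu)r\varrho v'^2 .$$
The quadratic form in $(T,S)$ is nonnegative when $q\le\frac89q_*$. Integrating over $[-1,1]$ then contradicts (8).

### 3.2. Part (c)

We may assume $\mu:=\delta\in(\frac12,1)$. Consider the ratio $(h(1)+h(-1))/\int_{-1}^1h$ on the convex set of smooth $h$ with $h>0$ and $h'<0$. It equals $1$ for affine $h$, and it tends to $\frac12$ for $h=1+j^{-1}-e^{j(x-1)}$ as $j\to\infty$. Choose $h$ for which it equals $\mu$.

Let $V'=h$ and $V(1)=h(1)/\mu$. Then $xV'=\mu V$ at both endpoints. For $v=1+cV/g$, formula (9) gives
$$\omega=\frac{cV'}{1+cV/g}-R,\qquad R=\frac{V''+(\mu V-xV')/r}{V'} .$$
Since $V''<0$, we can fix $c>0$, depending only on $\mu$, such that $cV''-R'<0$ on $[-1,1]$.

For every $q\le q_*$ we have $g\ge n/2$. So as $n\to\infty$, we have $v\to1$ and $\omega'+\omega^2/k\to cV''-R'$, uniformly in $x$ and $q$. Thus (8) holds for $n\ge n_0(\delta)$, and Proposition 4 applies. ∎

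### 3.3. Part (b)

We glue a concentrated solution at one endpoint to a solution of the linear equation.

For $1<\beta<2$, $0\le b<1$ and $s\ge0$, put
$$t=1+s,\qquad\alpha=\beta\gamma,\qquad U(s)=(t^\beta-b)^{-\gamma},\qquad\omega_0=-\frac{U''}{U'}-\frac{\alpha U^q+U'}{sU'} .$$

**Lemma 6.** Under the hypotheses of (b), one can choose $\beta$ and $b$ so that $\alpha<k$ and $\omega_0'+\omega_0^2/k<0$ on $[0,\infty)$.

*Proof.* Let
$$E=\frac{t^{2-\beta}-1}{t-1},\qquad p=\frac b{t^\beta-b}.$$
We have $-tU''/U'=g\beta(1+p)-\beta+1$ and $-\alpha U^q/U'=t^{1-\beta}$. Hence $t\omega_0=\alpha+E+g\beta p$. Also $tp'=-\beta p(1+p)$.

With $t=e^{2\sigma}$, the function $t^{(\beta-1)/2}E=\sinh((2-\beta)\sigma)/\sinh\sigma$ is decreasing. So $0<E\le2-\beta$ and $tE'\le-\frac{\beta-1}2E$. Therefore
$$t^2\Big(\omega_0'+\frac{\omega_0^2}k\Big)\le-\frac{\beta-1}2E+\frac{(\alpha+E)(\alpha+E-k)}k-g\beta p\Big[1+\beta-\frac{2(\alpha+E)}k-\beta\Big(\frac gk-1\Big)p\Big]. \tag{10}$$

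*Case $n\ge5$.* The hypothesis says $\gamma+1<k$. Take $b=0$ and $\beta$ so close to $1$ that $\beta\gamma+2-\beta<k$. Then $p=0$ and $\alpha+E<k$, so the right side of (10) is negative.

*Case $n=4$.* Here $1\le\gamma\le\frac{10}9$. Take $\beta=\frac32$ and $b=\frac12$. Then $\frac32\le\alpha\le\frac53$, $g\beta\ge3$, $E=1/(1+\sqrt t)$ and $p\le1$. The bracket in (10) is at least $\frac13-\frac p{12}>0$.

For $t\ge4$ we have $\alpha+E\le2$, so the right side is negative. For $t\le4$ we have $p\ge\frac1{15}$, so the last term is at most $-p(1-\frac p4)\le-\frac{59}{900}$. The sum of the first two terms increases with $\alpha$ and $E$, so it is at most $-\frac18+\frac{13}{72}=\frac{50}{900}$.

*Case $n=3$.* Here $\frac12\le\gamma\le\frac{10}{19}$. Take $\beta=\frac95$ and $b=\frac14$. Then $0.9\le\alpha<0.95$ and $g\beta\ge2.7$. With $\tau=t^{1/5}$,
$$E=\frac1{1+\tau+\tau^2+\tau^3+\tau^4}\le\frac15,\qquad p=\frac1{4\tau^9-1}\le\frac13 .$$
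The bracket in (10) is at least $0.9-2E-0.95p>0$. So the right side is at most
$$\Theta(E,p)=E^2+0.5E-0.0475-2.7p\,(0.9-2E-0.95p).$$
The function $\Theta$ is increasing in $E$ and convex in $p$, and $\Theta(\frac15,\frac13)<0$. On a range of $\tau$ where $E\le E_1$ and $p\ge p_1$, it therefore suffices to check that $\Theta(E_1,p_1)<0$. The following table does this.

| $\tau$ | $[1,1.1]$ | $[1.1,1.2]$ | $[1.2,1.3]$ | $[1.3,1.4]$ | $[1.4,1.5]$ | $[1.5,\infty)$ |
|---|---|---|---|---|---|---|
| $E_1$ | 0.2 | 0.164 | 0.135 | 0.111 | 0.092 | 0.076 |
| $p_1$ | 0.118 | 0.05 | 0.024 | 0.012 | 0.006 | 0 |
| $\Theta(E_1,p_1)<$ | −0.031 | −0.009 | −0.001 | −0.001 | −0.004 | −0.003 |

This proves the lemma. ∎

Now fix any $\lambda>0$. Use the variable $y=1+x\in[0,2]$, so that $r=y(1-y/2)$, and write $\mathcal D=y\,d/dy$.

**The outer solution.** The equation $(ry^\alpha\Gamma')'=\lambda y^\alpha\Gamma$ has regular singular points at $y=2$, with exponents $0,0$, and at $y=0$, with exponents $0,-\alpha$. Let $\Gamma$ be a solution that is analytic at $2$ with $\Gamma(2)>0$. Then $\Gamma'(2)=-\lambda\Gamma(2)$ and
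$$-ry^\alpha\Gamma'(y)=\lambda\int_y^2\eta^\alpha\Gamma(\eta)\,d\eta .$$
Hence $\Gamma>0$ and $\Gamma'<0$ on $(0,2]$, and $-\Gamma'\ge cy^{-\alpha-1}$ near $0$ for some $c>0$. By the Frobenius expansion at $0$, we can normalize $\Gamma$ so that
$$\mathcal D^j(y^\alpha\Gamma-1)\to0\quad\text{as }y\to0,\ \text{ for all }j\ge0. \tag{11}$$

**The glued function.** Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $\psi$ be smooth, with $\psi=0$ on $[0,1]$, $\psi(2)=0$ and $\psi'(2)=1$. For $0<d<\frac12$ and small $L>0$, set
$$h=1+\chi(y/d)\,(y^\alpha\Gamma-1),\qquad u_L=M_L\,U(y/L)\,h(y)\,e^{\eta_L\psi(y)} .$$
Choose $M_L$ by $\lambda LM_L^{q-1}=\alpha+\lambda L(1-b)$, which is condition (6) at $y=0$. Since $\alpha>\gamma$, we have $m_L:=M_LL^\alpha\to0$ as $L\to0$.

Condition (6) at $y=2$ reads $-u_L'/u_L=\lambda(1-u_L^{q-1})$, and it determines $\eta_L$. We have $\eta_L\to0$, because $L^{-\alpha}U(y/L)\to y^{-\alpha}$ smoothly away from $0$ and $\Gamma'(2)=-\lambda\Gamma(2)$.

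It remains to check $u_L'<0$ and (8). We do this on three regions.

*Middle region.* Put $P=-\mathcal D\log u_L$ and $Z=\lambda yu_L^{q-1}$. Then (7) gives
$$y\omega=P-\frac{\mathcal DP}P+\frac1{1-y/2}\Big(\frac y2+\frac{Z-\lambda y}P\Big),\qquad\mathcal DZ=(1-(q-1)P)Z .$$
So $y^2(\omega'+\omega^2/k)$ is a fixed continuous function of $(y,Z,P,\mathcal DP,\mathcal D^2P)$ near $(0,0,\alpha,0,0)$. Its value at that point is $\alpha(\alpha/k-1)<0$. For $y\le2d$, with $s=y/L$ and $t=1+s$,
$$P=\frac{\alpha st^{\beta-1}}{t^\beta-b}-\mathcal D\log h,\qquad Z=\big(\alpha+\lambda L(1-b)\big)\frac{s\,h^{q-1}}{t^\beta-b}.$$
By (11) and $\beta>1$, we can fix $d$ small and $s_0$ large so that, for all small $L$, the five quantities stay as close as we wish to $(0,0,\alpha,0,0)$ on $[s_0L,2d]$. There $P>0$ and (8) holds.

*Inner region.* On $[0,s_0L]$ we have $u_L=M_LU(y/L)$ for small $L$, so $u_L'<0$. Moreover
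$$L\omega(Ls)=-\frac{U''}{U'}+\frac{\lambda LU-\lambda LM_L^{q-1}U^q-(1-Ls)U'}{s(1-Ls/2)U'}\ \longrightarrow\ \omega_0(s)\quad\text{in }C^1[0,s_0].$$
Lemma 6 gives (8) for small $L$.

*Outer region.* On $[2d,2]$ we have $u_L/m_L\to\Gamma$ and $N(u_L)/m_L\to\lambda\Gamma$ smoothly. So $u_L'<0$ for small $L$, and $\omega\to\alpha/y$ in $C^1$. Since $\alpha<k$, (8) holds for small $L$.

Thus a profile exists for every $\lambda>0$, and Proposition 4 proves (b). ∎

## 4. Proofs of Theorems 2 and 3

We use the following result.

**Localization lemma** [LS]. Let $f_1,f_2$ be lower semicontinuous integrable functions on $\mathbb R^n$ with positive integrals. Then there are $a,b\in\mathbb R^n$ and an affine function $\ell\ge0$ on $[0,1]$ such that
$$\int_0^1f_i((1-t)a+tb)\,\ell(t)^{n-1}dt>0\qquad(i=1,2).$$

We call the image of $\ell^{n-1}dt$ on the segment $[a,b]$ a *needle*.

For $d,A,B>0$ define
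$$M_d(A,B)=\int_0^1\big((1-t)A^{-1/d}+tB^{-1/d}\big)^{-d}dt .$$
This function is symmetric, homogeneous of degree one, and strictly increasing in $A$ and $B$. It is nondecreasing in $d$ by the power mean inequality.

**Lemma 7 (reduction to two points).** Let $\Omega\in\mathcal K_n$, $u\in C^1(\overline\Omega)$ and $F,H\in C(\overline\Omega)$, with $\int_{\partial\Omega}F=0$. Suppose that
$$m_0H(x_0)+m_1H(x_1)\le\frac{(u(x_1)-u(x_0))^2}{2M_{n-1}(1/m_0,1/m_1)} \tag{12}$$
whenever $x_0,x_1\in\partial\Omega$, $m_0,m_1>0$ and $m_0F(x_0)+m_1F(x_1)=0$. Then $\int_{\partial\Omega}H\le\int_\Omega|\nabla u|^2$.

*Proof.* Suppose instead that $\int_{\partial\Omega}(H-\eta)>\int_\Omega|\nabla u|^2$ for some $\eta>0$. Fix $0\le\chi\in C_c((0,1))$ with $\int\chi=1$. Put $\rho=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$ and $\chi_\delta=\delta^{-1}\chi(\rho/\delta)$. As $\delta\to0$, the measures $\chi_\delta\,dx$ converge weakly to surface measure on $\partial\Omega$.

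For each $j$ we can thus choose $\delta_j<1/j$ so that both functions
$$f_1=(H-\eta+jF)\chi_{\delta_j}-|\nabla u|^2\mathbf 1_{\overline\Omega},\qquad f_2=(j^{-2}-F)\chi_{\delta_j}$$
have positive integrals. They are lower semicontinuous. (This way of encoding an equality constraint follows [KLS].)

Let $\mathfrak n_j$ be a needle given by the localization lemma, scaled so that $\pi_j=\chi_{\delta_j}\mathfrak n_j$ is a probability measure. Then
$$-\frac Cj\le\int F\,d\pi_j\le\frac1{j^2},\qquad\int_{\overline\Omega}|\nabla u|^2d\mathfrak n_j\le\int H\,d\pi_j-\eta+\frac1j. \tag{13}$$
Along a subsequence, $\pi_j\to\pi$ weakly, and lines $L_j$ containing the needles converge to a line $L$. The measure $\pi$ is supported on $L\cap\partial\Omega$, which has at most two points. Moreover $\int F\,d\pi=0$ and $\int H\,d\pi\ge\eta$.

Inequality (12) with $x_0=x_1$ rules out a single atom. Hence $\pi$ has masses $m_0,m_1>0$ at points $x_0,x_1$ with $l=|x_1-x_0|>0$. Let $e$ be the direction of $L$. By Blaschke's rolling theorem, $\Omega$ lies in the unit ball centred at $x_i-\nu(x_i)$. It follows that
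$$c_i:=|e\cdot\nu(x_i)|\ge l/2 .$$

For large $j$, the needle has a density $w_j$ with respect to arclength, and $w_j^{1/(n-1)}$ is affine on its support. By transversality, $L_j\cap\{0<\rho<\delta_j\}$ consists of two intervals shrinking to $x_0$ and $x_1$. On the interval near $x_i$ we have $\int\chi_{\delta_j}ds\to1/c_i$, while the $\pi_j$-mass tends to $m_i$. So the needle contains points $x_i^j\in\Omega$ with $x_i^j\to x_i$ and
$$w_j(x_i^j)\ge m_ic_i-o(1)\ge m_il/2-o(1).$$

On the segment joining these two points,
$$\int\frac{ds}{w_j}=|x_1^j-x_0^j|\,M_{n-1}\Big(\frac1{w_j(x_0^j)},\frac1{w_j(x_1^j)}\Big)\le2M_{n-1}\Big(\frac1{m_0},\frac1{m_1}\Big)+o(1).$$
The Cauchy–Schwarz inequality on this segment and (13) now give
$$\frac{(u(x_1)-u(x_0))^2}{2M_{n-1}(1/m_0,1/m_1)}\le\liminf_j\int_{\overline\Omega}|\nabla u|^2d\mathfrak n_j\le m_0H(x_0)+m_1H(x_1)-\eta .$$
This contradicts (12). ∎

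### Proof of Theorem 2

Let $u$ solve the normalized problem, and put $F=u^q-u$. Then
$$\int_{\partial\Omega}F=0,\qquad\int_\Omega|\nabla u|^2=\lambda\int_{\partial\Omega}uF .$$
The hypothesis on $q$ says that $g\ge n-1$. Let $\vartheta<1$ be the maximum of $M_g(a/2,b)/M_g(a,b)$ over $a,b$ in the compact range of $u^q$.

Let $u_0<1<u_1$ be values of $u$, and put $v_i=u_i^{1-q}$. Then
$$A:=u_0-u_0^q=(v_0-1)u_0^q,\qquad B:=u_1^q-u_1=(1-v_1)u_1^q .$$
The positive numbers $v_0-1$ and $1-v_1$ have sum $v_0-v_1$, and one of them is at most half of that sum. Since $u_i^q=v_i^{-g}$,
$$M_{n-1}(A,B)\le M_g(A,B)\le\vartheta(v_0-v_1)M_g(u_0^q,u_1^q)=\vartheta\int_{v_1}^{v_0}v^{-g}dv=\vartheta(q-1)(u_1-u_0). \tag{14}$$

We verify (12) for $H=uF/(2\vartheta(q-1))$. It is trivial if $F(x_0)=F(x_1)=0$. Otherwise, by symmetry and homogeneity, we may assume that $u(x_i)=u_i$ as above, $m_0=1/A$ and $m_1=1/B$. The left side of (12) is then $(u_1-u_0)/(2\vartheta(q-1))$, so (12) follows from (14).

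Lemma 7 gives
$$\int_\Omega|\nabla u|^2=\lambda\int_{\partial\Omega}uF\le2\vartheta\lambda(q-1)\int_\Omega|\nabla u|^2\le\vartheta\int_\Omega|\nabla u|^2 .$$
Hence $u$ is constant. ∎

### Proof of Theorem 3

Put $p=q+1$ and $d=p/(p-2)$, so that $d\ge n-1$. We use the sharp hypercontractive inequality on a two-point probability space with masses $m_0,m_1$ ([O]; see also [OD, Theorem 10.18]):
$$\|f\|_p^2\le(\mathbb Ef)^2+\frac{\sinh((1-1/p)\tau)}{\sinh(\tau/p)}\operatorname{Var}f,\qquad\tau=\log\frac{m_1}{m_0}.$$
At $\tau=0$ the coefficient is $p-1$. Since $\operatorname{Var}f=m_0m_1(f_1-f_0)^2$, the inequality can be rewritten as
$$\|f\|_p^2-\|f\|_2^2\le\frac{m_1^{1-2/p}-m_0^{1-2/p}}{m_0^{-2/p}-m_1^{-2/p}}\,(f_1-f_0)^2=\frac{(p-2)(f_1-f_0)^2}{2M_d(1/m_0,1/m_1)}. \tag{15}$$

By density and homogeneity, we may assume that $u\in C^1(\overline\Omega)$ and $\int_{\partial\Omega}|u|^p=|\partial\Omega|$. Take $F=|u|^p-1$ and $H=(1-u^2)/(p-2)$. In (12) we may assume $m_0+m_1=1$. The constraint then says that $f=(u(x_0),u(x_1))$ has $\|f\|_p=1$. So (12) follows from (15) and $M_{n-1}\le M_d$.

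Lemma 7 gives $|\partial\Omega|-\int_{\partial\Omega}u^2\le(q-1)\int_\Omega|\nabla u|^2$, which is the assertion. ∎
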